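# No-signaling in time in the kicked top: an exact law for coarse-grained measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the kicked top suggests that chaos enhances violations of no-signaling in time (NSIT), and that out-of-time-order correlators are involved. We prove a quantitative law of this kind. Two measurements of $J_z$ with resolution $w$ are made $n$ kicks apart on a spin $j$. The largest violation over all states is an explicit function of one classical Poisson bracket, with an error that is controlled up to the Ehrenfest time. For kick strengths $\kappa_0\ge4$ we evaluate the bracket exactly. The threshold for NSIT is then $w^2\sim je^{\lambda n}$, where $\cosh\lambda=\kappa_0/2$. Even a resolution that is a small fixed fraction of $j$ gives an almost maximal violation after $\lambda^{-1}\log j+O(1)$ kicks. For projective measurements we find the classical limit for the fixed-point state and trace a previously unexplained even–odd effect to a symmetry.

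## I. Introduction

Macrorealism asserts that a large object has definite properties which can be read without affecting its future [1]. One consequence is the NSIT condition [2]: the statistics of a later measurement, Bob's, do not depend on whether an earlier one, Alice's, took place. We ask how quickly unstable dynamics destroys this condition, and whether coarse measurements can protect it.

Ramchander and Lakshminarayan [3] studied NSIT numerically in the kicked top, using projective measurements and two coherent initial states, mostly at $j=15$. They found that the violation grows with the kick strength and saturates in the chaotic regime. They also wrote Bob's conditional probability as a three-point out-of-time-order correlator (OTOC), and reported an even–odd effect that survives in full chaos. Their explanations were qualitative, and they left the OTOC connection for further study.

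A separate line of work concerns finite resolution. Kofler and Brukner showed that a precessing spin obeys macrorealism when $w\gg\sqrt j$ [4]. Violations at coarser resolution were obtained from dynamics that builds cat states, either by coupling the two poles directly [5] or by Kerr evolution [6]. For a twist of the strength used in the kicked top, the Kerr mechanism takes a time of order $j$. Clemente and Kofler evaluated NSIT for coarse-grained quadratures [7], and Gallego and Dakić found violations at resolution of order $\sqrt j$ [8]. Bibak et al. derived classical behavior under coarse graining up to an Ehrenfest time [9].

Here we determine the size of the worst-case violation as a function of resolution and time, with matching upper and lower bounds. To our knowledge this has not been done for a chaotic system. The result replaces the criterion $w\gg\sqrt j$ by $w\gg\sqrt j\,e^{\lambda n/2}$. No random-matrix or ergodicity assumption is used.

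### A. A measure of no-signaling in time at finite resolution

Let $\chi(b)=(2\pi)^{-1/4}e^{-b^2/4}$, so that $\chi^2$ is the density of the normal law $\mathcal N(0,1)$. Both observers measure $J_z$ with Kraus operators $\chi(b-J_z/w)$, $b\in\mathbb R$. Letting $w\to0$ at fixed $j$ recovers the projective protocol of Ref. [3].

Alice measures at time $t_\alpha$ and Bob at $t_\beta=t_\alpha+n$. Bob's distribution is $P_B$ if Alice does not measure and $P_C$ if she does. As in Ref. [3], we compare them by the Hellinger distance,
$$H^2(P,P')=\tfrac12\int(\sqrt P-\sqrt{P'})^2=1-\int\sqrt{PP'} .$$
The distance $H$ is a metric, and $H^2$ is jointly convex. Our main quantity is
$$\mathcal H_n=\max_\rho H(P_B,P_C),$$
where $\rho$ is the state just before Alice's measurement. It bounds the violation for every initial state and every $t_\alpha$, and hence every time average.

## II. Coarse-grained measurements on a kicked top

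The Floquet operator of the top [10] is
$$U=TR,\qquad T=e^{-i\kappa_0J_z^2/2j},\qquad R=e^{-i\pi J_y/2}.$$
Its classical limit is the area-preserving map $F$ of the unit sphere, $\Omega=(X,Y,Z)$, given by
$$F(\Omega)=(Z\cos\kappa_0X+Y\sin\kappa_0X,\ Y\cos\kappa_0X-Z\sin\kappa_0X,\ -X).$$
The Poisson bracket is $\{f,g\}=\Omega\cdot(\nabla f\times\nabla g)$. In particular $\{Z,f\}=-\partial_\phi f$, where $\phi$ is the azimuth.

Fix $M$ and $\Lambda>1$ such that
$$\max_\Omega\|DF^t(\Omega)\|\le M\Lambda^t\qquad(t\ge0).\tag{1}$$
Such constants always exist. Throughout, $C$ denotes constants depending only on $\kappa_0$, $M$ and $\Lambda$. Define
$$G_n=\max_\Omega|\{Z,Z\circ F^n\}|,\qquad x_n=\frac{jG_n}{2w^2},\qquad h(x)=\left[1-\left(\frac{2\sqrt{1+x^2}}{2+x^2}\right)^{1/2}\right]^{1/2}.$$
Here $h(x)$ is the Hellinger distance between $\mathcal N(0,1)$ and $\mathcal N(0,1+x^2)$. It increases from $0$ to $1$, and $1-h(x)\le\sqrt{2/x}$.

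**Theorem 1.** For every $\kappa_0\geq0$, every $j$, every $n\ge1$ and $0<w\le j$,
$$|\mathcal H_n-h(x_n)|\le C\,\frac{j\Lambda^n}{w^2}\sqrt{\frac wj}.$$

### A. The conditional probability and the squared commutator

For a Hermitian matrix $B$, write $P[\rho,B](b)=\operatorname{Tr}\rho\,\chi^2(b-B)$. Let $\theta$ have law $\mathcal N(0,1/4)$. Since
$$\int\chi(b-u)\chi(b-u')\,db=e^{-(u-u')^2/8}=\mathbb E\,e^{-i\theta(u-u')},$$
Alice's measurement acts, on average, as the random rotation $e^{-i\theta J_z/w}$.

Split $n=k+l$, and describe the system at the intermediate time $t_\alpha+k$. With
$$A=U^kJ_zU^{-k}/w,\qquad B=U^{-l}J_zU^l/w,\qquad \varrho=U^k\rho U^{-k},$$
we have exactly
$$P_B=P[\varrho,B],\qquad P_C=\mathbb E\,P[e^{-i\theta A}\varrho e^{i\theta A},B].\tag{2}$$
Splitting the time in this way is a standard device for reaching the full Ehrenfest time [11].

**Lemma 1.** For unitary $V,V'$ and Hermitian $B,B'$,
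$$H\big(P[V\varrho V^\dagger,B],\,P[V'\varrho V'^\dagger,B']\big)\le\|V-V'\|+\|B-B'\|.$$

*Proof.* By convexity we may take a pure state $\psi$. Then $\sqrt{P[V\varrho V^\dagger,B](b)}=\|\chi(b-B)V\psi\|$. Hence $\sqrt2H$ is at most the $L^2$ norm of $\chi(b-B)V\psi-\chi(b-B')V'\psi$.

The Fourier transform of this function is $\tilde\chi(s)(e^{-isB}V-e^{-isB'}V')\psi$, where $|\tilde\chi|^2$ is the density of $\mathcal N(0,1/4)$. The operator in brackets has norm at most $\|V-V'\|+|s|\,\|B-B'\|$. Plancherel's theorem finishes the proof. ∎

We also use a theorem of Kachkovskiy and Safarov [12]. Any two Hermitian matrices $B',\Gamma$ admit commuting Hermitian approximants with
$$\|B'-\tilde B\|+\|\Gamma-\tilde\Gamma\|\le C_0\|[B',\Gamma]\|^{1/2},\tag{3}$$
where $C_0$ is an absolute constant, independent of the dimension.

**Proposition 1.** Let $A',B',\Gamma$ be Hermitian, and put
$$\delta=\|A-A'\|+\|B-B'\|+\|[A',B']-i\Gamma\|+\|[A',\Gamma]\|+\|[B',\Gamma]\|^{1/2}.$$
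Let $e_i$ be a joint orthonormal eigenbasis of the matrices $\tilde B,\tilde\Gamma$ in (3), with eigenvalues $\beta_i,\gamma_i$. For any state put $p_i=\langle e_i|\varrho|e_i\rangle$. Then, up to Hellinger distance $C\delta$,
$$P_B\simeq\sum_ip_i\,\mathcal N(\beta_i,1),\qquad P_C\simeq\sum_ip_i\,\mathcal N(\beta_i,1+\gamma_i^2/4).\tag{4}$$
Consequently
$$\big|\mathcal H_n-h(\|\Gamma\|/2)\big|\le C\delta.\tag{5}$$
For a pure state $\varrho=|\psi\rangle\langle\psi|$ and any real $\gamma$,
$$\big|H(P_B,P_C)-h(|\gamma|/2)\big|\le C\big(\delta+\|B'\psi\|+\|(\Gamma-\gamma)\psi\|\big).\tag{6}$$

*Proof.* By Lemma 1, replacing $A,B$ by $A',B'$ in (2) costs at most $(1+|\theta|)\delta$ for each $\theta$.

The $\theta$-derivative of $e^{i\theta A'}B'e^{-i\theta A'}$ is within $\delta$ of $-e^{i\theta A'}\Gamma e^{-i\theta A'}$, which in turn is within $|\theta|\delta$ of $-\Gamma$. Integrating and using (3),
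$$\|e^{i\theta A'}B'e^{-i\theta A'}-(\tilde B-\theta\tilde\Gamma)\|\le C(1+\theta^2)\delta.$$
By Lemma 1, the distribution for given $\theta$ is therefore within $C(1+\theta^2)\delta$ of $\sum_ip_i\mathcal N(\beta_i-\theta\gamma_i,1)$. Setting $\theta=0$ gives the first part of (4). Averaging over $\theta$, with joint convexity, gives the second.

The same averaging, applied to $H^2(\mathcal N(a,1),\mathcal N(a',1))=1-e^{-(a-a')^2/8}$, gives
$$H^2\big(\mathcal N(\beta,1+\tfrac{\gamma^2}4),\mathcal N(\beta',1+\tfrac{\gamma'^2}4)\big)\le\tfrac18(\beta-\beta')^2+\tfrac1{32}(\gamma-\gamma')^2.\tag{7}$$
In particular $h$ is 1-Lipschitz.

By convexity, the two mixtures in (4) are at distance at most $h(\|\tilde\Gamma\|/2)$. Equality holds for the state $e_i$ with the largest $|\gamma_i|$. This proves (5).

For (6), compare the two mixtures with $\mathcal N(0,1)$ and $\mathcal N(0,1+\gamma^2/4)$ using convexity and (7). The sums that arise are $\sum p_i\beta_i^2=\|\tilde B\psi\|^2$ and $\sum p_i(\gamma_i-\gamma)^2=\|(\tilde\Gamma-\gamma)\psi\|^2$. ∎

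Equation (4) makes the link between NSIT and the OTOC precise. Alice adds Gaussian noise to Bob's reading, with variance $\Gamma^2/4$. Below, $\Gamma$ is the semiclassical form of the out-of-time-order commutator $[A,B]/i$.

*Proof of Theorem 1.* Take $k\ge l\geq0$, and put
$$\varepsilon=\frac wj,\qquad \xi=\frac{j\Lambda^n}{w^2},\qquad \alpha=\frac{\Lambda^k}{\sqrt j},\qquad \alpha'=\frac{\Lambda^l}{\sqrt j}.$$
Then $\alpha'\le\alpha$ and $\alpha\alpha'=\xi\varepsilon^2$. Define
$$f=\varepsilon^{-1}Z\circ F^{-k},\qquad g=\varepsilon^{-1}Z\circ F^l,\qquad c=\{f,g\}/j.$$
Since $F$ preserves the bracket, $\max|c|=2x_n$.

Write $|f|_1=\max|\nabla f|$ and $|f|_2=|f|_1+\max\|\nabla^2f\|$. Equation (A1) of the Appendix gives, for $r=1,2$,
$$|f|_r\le C(\sqrt j\alpha)^r/\varepsilon,\qquad |g|_r\le C(\sqrt j\alpha')^r/\varepsilon,\qquad\text{and so}\quad |c|_1\le C\sqrt j\,\xi\alpha.$$

Let $Q$ be the coherent-state quantization of the Appendix, and choose $A'=Q(f)$, $B'=Q(g)$, $\Gamma=Q(c)$. Lemma 4 there yields
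$$\begin{aligned}
\|A-A'\|+\|B-B'\|&\le C\alpha^2/\varepsilon,& \|[A',B']-i\Gamma\|&\le C\xi\alpha,\\
\|[A',\Gamma]\|&\le C\xi\alpha^2/\varepsilon,& \|[B',\Gamma]\|&\le C\xi^2\varepsilon,
\end{aligned}$$
and also $\big|\|\Gamma\|-2x_n\big|\le C\xi\alpha$. Since $\varepsilon\le1$, we have $\alpha\le\sqrt\varepsilon+\alpha^2/\varepsilon$. Thus $\delta$ and $\big|\|\Gamma\|-2x_n\big|$ are both at most $CE_k$, where
$$E_k=\xi\sqrt\varepsilon+(1+\xi)\alpha^2/\varepsilon.\tag{8}$$

Take $k=\lceil n/2\rceil$, so that $\alpha^2\le\Lambda\xi\varepsilon^2$. If $\xi\sqrt\varepsilon\le1$, then $E_k\le C\xi\sqrt\varepsilon$ and (5) proves the theorem. If $\xi\sqrt\varepsilon>1$ the claim is trivial, because $\mathcal H_n$ and $h$ both lie in $[0,1]$. ∎

### B. Dependence on the time between measurements

The saturation seen in Ref. [3] has set in by $\kappa_0\approx4$. From that value on, we can evaluate $G_n$ exactly.

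**Theorem 2.** Let $\kappa_0\ge4$ and $\cosh\lambda=\kappa_0/2$. For every $j$, every $n\ge1$ and $0<w\le j$,
$$x_n=\frac{j}{2w^2}\,\frac{\sinh n\lambda}{\sinh\lambda},\qquad |\mathcal H_n-h(x_n)|\le C\,x_n\sqrt{w/j}.$$

*Proof.* By Lemma 2 of the Appendix, $G_n=\sinh n\lambda/\sinh\lambda$, and (1) holds with $\Lambda=e^\lambda$. Since $G_n\ge\Lambda^{n-1}$, we have $\xi\le2\Lambda x_n$. Now apply Theorem 1. ∎

The exponent $\lambda$ is that of the fixed point $\hat{\mathbf y}$. Saddles are known to drive OTOC growth [13]. Yin and Lucas considered this exponent for the top and noted that other saddles might give a larger one [14]. Lemma 2 shows that no orbit does when $\kappa_0\ge4$.

For $0<\eta<1$, let $n_\eta$ be the first $n$ with $\mathcal H_n\ge\eta$.

**Corollary 1.** Let $\kappa_0\ge4$.

(a) For every $w\le j$ and every state, $H(P_B,P_C)\le Cje^{\lambda n}/w^2$.

(b) There are $\varepsilon_\eta>0$ and $C_\eta$ such that $\big|n_\eta-\lambda^{-1}\log(w^2/j)\big|\le C_\eta$ whenever $\sqrt j\le w\le\varepsilon_\eta j$.

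(c) If $w=\varepsilon j$ with $\varepsilon\le1$ and $j\ge\varepsilon^{-2}$, then $\mathcal H_n\ge1-C\varepsilon^{1/6}$ at some $n=\lambda^{-1}\log(\varepsilon^{5/3}j)+O(1)$.

*Proof.* Part (a) follows from $h(x)\le x$, and it gives the lower bound on $n_\eta$ in (b).

Suppose $w\ge\sqrt j$ and $x_*\ge1$. Then $x_1\le1/2$ and $x_{n+1}\le\kappa_0x_n$. So the first $n$ with $x_n\ge x_*$ has $x_n\le\kappa_0x_*$, and at that time
$$\mathcal H_n\ge1-\sqrt{2/x_*}-Cx_*\sqrt{w/j}.$$
For (b), choose $x_*$ large and then $\varepsilon_\eta$ small. For (c), choose $x_*=\varepsilon^{-1/3}$. ∎

For weaker kicks we still obtain the leading order of the onset time. Let $\lambda_*=\lim_{t\to\infty}t^{-1}\log\max\|DF^t\|$ be the maximal expansion rate. It equals $\lambda$ when $\kappa_0\ge4$.

**Corollary 2.** Let $\kappa_0>0$, $\kappa_0\ne\pi$, and $w=j^a$ with $1/2<a<1$. Then $n_\eta/\log j\to(2a-1)/\lambda_*$ as $j\to\infty$. The limit is infinite if $\lambda_*=0$.

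*Proof.* By Corollary 1 we may assume $\kappa_0<4$. Every $\Lambda>e^{\lambda_*}$ is allowed in (1), and Theorem 1 gives $\mathcal H_n\le C\xi$. This proves the lower bound.

For the upper bound, let $\lambda_*>0$, take $0<\tau<(1-a)/4$, and put $n=\lceil(2a-1+\tau)\lambda_*^{-1}\log j\rceil$. Submultiplicativity gives $\max\|DF^n\|\ge e^{n\lambda_*}$. By Lemma 3, some $n'$ with $|n'-n|\le3$ has $x_{n'}\ge j^\tau/C$.

For $\Lambda$ close enough to $e^{\lambda_*}$, the error in Theorem 1 at $n'$ is at most $Cj^{2\tau-(1-a)/2}$, which tends to zero. Hence $\mathcal H_{n'}\to1$. Finally let $\tau\to0$. ∎

### C. Results for the coherent states $|\hat{\mathbf y},j\rangle$ and $|\hat{\mathbf z},j\rangle$

The worst case is approached by a simple state, namely the fixed-point coherent state run backwards. Reversing a squeezing evolution to help a coarse detector is a familiar idea in metrology [15].

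**Proposition 2.** Let $\kappa_0\ge4$, $w\le j$ and $k=\min\{n,\lceil n/2+(3\lambda)^{-1}\log(j/w)\rceil\}$. If the state before Alice's measurement is $U^{-k}|\hat{\mathbf y},j\rangle$, then
$$|H(P_B,P_C)-h(x_n)|\le C\big[(1+x_n)^2(w/j)^{1/3}+\sqrt j/w\big].$$

*Proof.* Use this $k$ in the proof of Theorem 1, so that $\psi=|\hat{\mathbf y},j\rangle$. We have $g(\hat{\mathbf y})=0$ and, by Lemma 2, $|c(\hat{\mathbf y})|=2x_n$. Equation (6) and Lemma 4(a) bound the error by $C(E_k+\alpha'/\varepsilon)$.

Put $\zeta=\Lambda^{k-n/2}$. Then $\alpha^2/\varepsilon=\xi\zeta^2\varepsilon$ and $\alpha'/\varepsilon=\sqrt\xi/\zeta$. By the choice of $k$, $\zeta\le\Lambda\varepsilon^{-1/3}$. Moreover, either $\zeta\ge\varepsilon^{-1/3}$, or $k=n$ and $\alpha'/\varepsilon=\sqrt j/w$. Substituting in (8) gives the claim. ∎

We now return to the projective measurements and initial states of Ref. [3]. Define $g_0=0$, $g_1=1$ and $g_{n+1}=\kappa_0g_n-g_{n-1}$. For $n\ge1$, $g_n$ vanishes only if $\kappa_0=2\cos(\pi r/n)$ with integer $0<r<n$.

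**Proposition 3.** Let both measurements be projective, and let the initial state be $|\hat{\mathbf y},j\rangle$. Fix $\kappa_0$ and $n$ with $g_n\ne0$. If $j\to\infty$ with $\Lambda^{2t_\alpha}/j\to0$, then $H(P_B,P_C)\to1$.

*Proof.* By Lemma 4(a,d),
$$\|J_zU^t|\hat{\mathbf y},j\rangle\|\le C(\sqrt j\Lambda^t+\Lambda^{2t})=o(j)\qquad\text{for }t=t_\alpha,\ t_\beta.$$
So under $P_B$, Bob's outcome $m$ satisfies $m/j\to0$ in probability.

The state $\rho'$ after Alice's measurement commutes with $J_z$ and has $\operatorname{Tr}\rho'J_z^2=o(j^2)$. The probability measure $f\mapsto\operatorname{Tr}\rho'Q(f)$ is therefore invariant under rotations about $\hat{\mathbf z}$, and by Lemma 4(b,d) it concentrates at $Z=0$. It thus converges to the uniform measure on the equator.

Again by Lemma 4(b,d), each moment of $m/j$ under $P_C$ converges to the corresponding moment of $Z\circ F^n$ on the equator. This function is analytic in $\phi$, and its derivative at $\hat{\mathbf y}$ is $g_n\ne0$. Its law therefore has no atom.

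For every $\tau>0$, the overlap $1-H^2$ is at most $\sqrt{P_C(|m|\le\tau j)}+\sqrt{P_B(|m|>\tau j)}$. Let $j\to\infty$ and then $\tau\to0$. ∎

Over any fixed window of times $t_\alpha$, the average violation for this state thus tends to its maximum, for regular and chaotic kicks alike. This does not conflict with the plateau found in Ref. [3], whose window extends far beyond the Ehrenfest time. It shows why finite resolution is needed to see instability in the classical limit.

#### Even and odd $n$

**Proposition 4.** Let both measurements be projective, let the initial state be $|\hat{\mathbf z},j\rangle$, and let $n$ and $t_\alpha$ be odd. For every $\kappa_0$ and every $j$,
$$H^2(P_B,P_C)\ge1-\sqrt{(1+p_0)/2}.$$
Here $p_0$ is the probability that Alice finds $m=0$, which is zero for half-odd-integer $j$.

*Proof.* We use a known discrete symmetry of the top [10]. The involutions $\Sigma_z=e^{i\pi(j-J_z)}$ and $\Sigma_x=e^{i\pi(j-J_x)}$ both commute with $T$. Hence
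$$U\Sigma_zU^{-1}=\Sigma_x,\qquad U\Sigma_xU^{-1}=(-1)^{2j}\Sigma_z.$$
Since $t_\beta$ is even, $U^{t_\beta}|\hat{\mathbf z},j\rangle$ is an eigenvector of $\Sigma_z$. So $P_B$ is supported on one parity class of $j-m$.

Since $n$ is odd, $U^{-n}\Sigma_zU^n=\pm\Sigma_x$. The operator $\Sigma_x$ sends $|m\rangle$ to a multiple of $|-m\rangle$. After Alice's measurement its expectation therefore has modulus at most $p_0$. So $P_C$ gives the class supporting $P_B$ probability at most $(1+p_0)/2$. The Cauchy–Schwarz inequality gives the bound. ∎

For even $n$, Alice cannot change the distribution of Bob's parity. For the initial state $|\hat{\mathbf y},j\rangle$, the expectations of $\Sigma_x$ and $\Sigma_z$ vanish at all times, so neither parity class is excluded. The mechanism thus acts only for odd $n$ and the $\hat{\mathbf z}$ state, and no amount of chaos removes it. This is the pattern reported in Ref. [3].

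## III. Summary and discussion

The largest NSIT violation in the kicked top is $h(x_n)$, up to a controlled error, where $x_n$ is a classical Poisson bracket in units set by the resolution. For $\kappa_0\ge4$ the law is explicit, and the onset time is $\lambda^{-1}\log(w^2/j)+O(1)$. A resolution that is a small fixed fraction of $j$ postpones an almost maximal violation by only logarithmically many kicks.

The results have limits. The worst case is governed by the most unstable orbit rather than by the typical Lyapunov exponent, and the states that attain it are strongly squeezed. The system is assumed closed. We have not computed the height of the plateau seen in Ref. [3] for projective measurements long after the Ehrenfest time. The threshold $\kappa_0=4$ and the error exponents are probably not optimal.

## Appendix: Estimates for the classical and quantum dynamics

### 1. Classical map

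Area preservation extends (1) to $F^{-t}$. By the chain rule, the second derivative of $F^{\pm t}$ is bounded by $C\sum_{s<t}\Lambda^{t-1-s}\Lambda^{2s}\le C\Lambda^{2t}$. Therefore
$$|Z\circ F^t|_r\le C\Lambda^{r|t|}\qquad(r=1,2).\tag{A1}$$

Linearizing at $\hat{\mathbf y}$ gives $\delta Z_{t+1}=\kappa_0\delta Z_t-\delta Z_{t-1}$. The vector $\partial_\phi$ has $\delta Z_0=0$ and $\delta Z_1=1$. So $\partial_\phi(Z\circ F^n)=g_n$ at $\hat{\mathbf y}$.

**Lemma 2.** If $\kappa_0\ge4$, then $G_n=g_n=\sinh n\lambda/\sinh\lambda$, and (1) holds with $\Lambda=e^\lambda$.

*Proof.* Put $\mu=1/\Lambda$ and $\nu=1/(\Lambda-\mu)$. Then
$$\kappa_0=\Lambda+\mu,\qquad \mu<0.268,\qquad \nu\le1/\sqrt{12},\qquad \kappa_0\nu<2.$$
By continuity it suffices to treat orbits that avoid the poles $Z=\pm1$ during the times considered.

*The tangent map.* Let $(p,q)$ be the components of a tangent vector along the unit vectors of increasing $\phi$ and increasing $Z$. Put $u=Z^2$ before a step and $v=Z'^2=X^2$ after it.

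The rotation turns this frame through an angle with cosine $c$ and sine $s$. Since $\nabla X\cdot\nabla Z=-XZ$,
$$c^2=\frac{uv}{(1-u)(1-v)},\qquad s^2=1-c^2.$$
The twist is a shear of strength $\kappa_0(1-v)$. Hence
$$q'=sp+cq,\qquad p'=cp-sq+\kappa_0(1-v)q'.$$
An overall sign is irrelevant, so we may assume $s\ge0$. With $\ell=p-\mu q$ and $m=\mu(\ell+\kappa_0q)$, these equations become
$$q'=s(\ell+\mu q)+cq,\qquad \mu\ell'=(1-v)(s\ell+cm)+\mu v(c\ell-sm).\tag{A2}$$

For $0<b^2\le a\le1$, the Cauchy–Schwarz inequality gives
$$\big(s\sqrt{1-au}+b|c|\big)^2\le s^2+\frac{b^2}{a}\,\frac{v}{(1-u)(1-v)}\le1+\frac{b^2}{a}\,\frac v{1-v}.\tag{A3}$$

*An invariant region.* We claim that for $0\le\sigma\le\nu$, the bounds
$$|\ell|\le1-\tfrac25u,\qquad|q|\le\sigma(1+\tfrac15u)\tag{A4}$$
imply
$$|\ell'|\le\Lambda(1-\tfrac25v),\qquad|q'|\le(1+\mu\sigma)(1+\tfrac15v).\tag{A5}$$

For the first bound, (A4) gives $|m|\le\mu(1+\kappa_0\nu)=2\nu\le1/\sqrt3$ and $|\ell|\le\sqrt{1-16u/25}$. Also $|c\ell-sm|\le2/\sqrt3$. Using (A3) with $a=16/25$ and $b^2=1/3$ in (A2),
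$$\mu|\ell'|\le(1-v)\sqrt{1+\frac{25}{48}\,\frac v{1-v}}+\frac{2\mu}{\sqrt3}v\le1-v+\frac{25}{96}v+0.31v\le1-\frac25v.$$

For the second bound, note that $\mu\sigma<1/8$ and $\sigma/(1+\mu\sigma)\le\nu/(1+\mu\nu)=\mu$. Hence
$$\frac{|\ell|+\mu|q|}{1+\mu\sigma}\le1-\frac u3\le\sqrt{1-\frac{5u}9},\qquad\frac{|q|}{1+\mu\sigma}\le\frac65\mu\le\frac13.$$
By (A3) with $a=5/9$ and $b=1/3$, and separately by $s^2+c^2=1$,
$$\left(\frac{|q'|}{1+\mu\sigma}\right)^2\le\min\left\{1+\frac v{5(1-v)},\ \frac{10}9\right\}\le\left(1+\frac v5\right)^2.$$
In the last step, use the first entry for $v\le1/2$ and the second for $v\ge1/2$. This proves (A5).

*Iteration.* After division by $\Lambda$, the new vector satisfies (A4) with $\sigma'=\mu(1+\mu\sigma)\le\nu$, so the claim can be iterated. A fixed multiple of any unit vector satisfies (A4) with $\sigma=\nu$. This proves (1).

The vector $\partial_\phi$ has $(p,q)=(\sqrt{1-u},0)$ and satisfies (A4) with $\sigma=0$. Since $g_{t+1}=\Lambda^t+\mu g_t$, iteration gives $|q_n|\le g_n(1+u_n/5)$. Therefore
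$$|\partial_\phi(Z\circ F^n)|=\sqrt{1-u_n}\,|q_n|\le g_n,$$
with equality at $\hat{\mathbf y}$. ∎

**Lemma 3.** If $0<\kappa_0<4$ and $\kappa_0\ne\pi$, then $\max\|DF^n\|\le C\max_{|i|\le3}G_{n+i}$ for $n\ge4$.

*Proof.* Write $(X_t,Y_t,Z_t)=F^t(\Omega)$. Direct differentiation gives
$$\{Z_t,Z_{t+1}\}=-Y_t,\qquad\{Z_t,Z_{t+2}\}=X_t\sin\kappa_0X_t-\kappa_0Y_tY_{t+1}.$$
Suppose that $dZ_0,\dots,dZ_3$ fail to span the cotangent plane at some point. Then all their brackets vanish there, so $Y_0=Y_1=Y_2=0$.

For $t=0,1$ it follows that $X_t\sin\kappa_0X_t=0$ and $Z_t\sin\kappa_0X_t=0$, and hence $\sin\kappa_0X_t=0$. Since $X_1=\pm Z_0$ and $X_0^2+Z_0^2=1$, the number $(\kappa_0/\pi)^2$ is a sum of two integer squares. Our assumptions exclude this.

The four differentials therefore span everywhere, and they do so uniformly by compactness. Applying this at $\Omega$ and at $F^n(\Omega)$ gives $\|DF^n\|\le C\max_{0\le a,b\le3}|\{Z_a,Z_{n+b}\}|$. ∎

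### 2. Quantum dynamics

With $|\Omega\rangle$ the spin coherent states, define
$$Q(f)=\frac{2j+1}{4\pi}\int f(\Omega)\,|\Omega\rangle\langle\Omega|\,d\Omega.$$
Estimates of the following type are standard in Berezin–Toeplitz quantization [16]. We include proofs because the dependence on derivatives matters here.

**Lemma 4.** For smooth real $f$ and $g$:

(a) $\|Q(f)\|\le\max|f|$, and $\|(Q(f)-f(\Omega))|\Omega\rangle\|\le C|f|_1/\sqrt j$.

(b) $\|Q(f)Q(g)-Q(fg)\|\le C|f|_1|g|_1/j$.

(c) $\|[Q(f),Q(g)]-\frac ijQ(\{f,g\})\|\le Cj^{-3/2}(|f|_1|g|_2+|f|_2|g|_1)$.

(d) $\|U^{-t}J_zU^t-jQ(Z\circ F^t)\|\le C\Lambda^{2|t|}$ for every integer $t$.

*Proof.* We begin with two exact identities (cf. [17]):
$$[J_a,Q(f)]=iQ(\{\Omega_a,f\}),\qquad J_aQ(f)+Q(f)J_a=Q\big((2j+2)\Omega_af-\nabla\Omega_a\cdot\nabla f\big).\tag{A6}$$
The first is rotational covariance. For the second, the projector $\mathsf P=|\Omega\rangle\langle\Omega|$ obeys
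$$J_a\mathsf P+\mathsf PJ_a=(2j\Omega_a+\nabla\Omega_a\cdot\nabla)\mathsf P.$$
This is immediate for $j=1/2$, and it extends to the $2j$-fold tensor power by the Leibniz rule. Integration by parts, using that the Laplacian of $\Omega_a$ is $-2\Omega_a$, gives the identity. In particular $J_a=(j+1)Q(\Omega_a)$.

*Parts (a) and (b).* The map $\psi\mapsto\langle\Omega|\psi\rangle$ embeds the spin space isometrically in $L^2(\frac{2j+1}{4\pi}d\Omega)$. Let $\Pi$ be the projector onto its range, so that $Q(f)=\Pi f\Pi$. The kernel of $\Pi$ is $\langle\Omega|\Omega'\rangle$, with modulus $\cos^{2j}(d/2)\le e^{-jd^2/4}$, where $d$ is the spherical distance.

Part (a) follows from $\|\Pi\|=1$ and the bound $|f(\Omega')-f(\Omega)|\le|f|_1d$.

By the Schur test, a kernel bounded by $d^r|\langle\Omega|\Omega'\rangle|$ defines an operator of norm at most $Cj^{-r/2}$, for $r=1,2$. Thus $D_f=[f,\Pi]$ has norm at most $C|f|_1/\sqrt j$. The identity
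$$Q(f)Q(g)-Q(fg)=\Pi D_fD_g\Pi$$
then gives (b).

*Part (c).* Let $f_a$ and $g_b$ be the Cartesian components of $\nabla f$ and $\nabla g$. Taylor's theorem and the Schur test give
$$D_f=\sum_af_aD_{\Omega_a}+O(|f|_2/j),\qquad D_g=\sum_bD_{\Omega_b}g_b+O(|g|_2/j).$$
Commuting $\Pi$ through $f_a$ costs $O(|f|_2/\sqrt j)$, and likewise for $g_b$. Up to the error stated in (c), it follows that
$$\Pi D_fD_g\Pi\simeq\sum_{a,b}\Pi f_a\,(\Pi D_{\Omega_a}D_{\Omega_b}\Pi)\,g_b\Pi.$$
By (A6), the middle factor equals $(2j+2)^{-1}Q(-\nabla\Omega_a\cdot\nabla\Omega_b+i\{\Omega_a,\Omega_b\})$. Removing its two projectors costs the same error again. Using $\sum_af_a\nabla\Omega_a=\nabla f$, we obtain
$$Q(f)Q(g)-Q(fg)\simeq\frac1{2j+2}\,Q(-\nabla f\cdot\nabla g+i\{f,g\}).$$
Antisymmetrizing in $f$ and $g$, and replacing $j+1$ by $j$, gives (c).

*Part (d).* By (A6),
$$\frac i{2j}[J_z^2,Q(f)]=Q(Z\partial_\phi f)+O(|f|_2/j).$$
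The vector field $Z\partial_\phi$ generates the classical twist. Integrating over the twist strength, and using exact covariance under $R$, we get
$$\|U^{\mp1}Q(f)U^{\pm1}-Q(f\circ F^{\pm1})\|\le C|f|_2/j.$$
Apply this to $f=Z\circ F^{\pm s}$ for $0\le s<|t|$, and sum using (A1). Since $\|J_z-jQ(Z)\|\le1$, part (d) follows. ∎

## References

[1] A. J. Leggett and A. Garg, Phys. Rev. Lett. **54**, 857 (1985).

[2] J. Kofler and Č. Brukner, Phys. Rev. A **87**, 052115 (2013).

[3] M. Ramchander and A. Lakshminarayan, *Quantum chaos and macroscopic realism as no-signaling in time*, arXiv:1912.07097.

[4] J. Kofler and Č. Brukner, Phys. Rev. Lett. **99**, 180403 (2007).

[5] J. Kofler and Č. Brukner, Phys. Rev. Lett. **101**, 090403 (2008).

[6] H. Jeong, M. Paternostro and T. C. Ralph, Phys. Rev. Lett. **102**, 060403 (2009).

[7] L. Clemente and J. Kofler, Phys. Rev. A **91**, 062103 (2015).

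[8] M. Gallego and B. Dakić, *Quantum theory at the macroscopic scale*, arXiv:2409.03001.

[9] F. Bibak, C. Cepollaro, N. Medina Sánchez, B. Dakić and Č. Brukner, *The classical limit of quantum mechanics through coarse-grained measurements*, arXiv:2503.15642.

[10] F. Haake, M. Kuś and R. Scharf, Z. Phys. B **65**, 381 (1987).

[11] N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier **57**, 2465 (2007).

[12] I. Kachkovskiy and Y. Safarov, J. Amer. Math. Soc. **29**, 61 (2016), Theorem 1.1; arXiv:1403.2021.

[13] T. Xu, T. Scaffidi and X. Cao, Phys. Rev. Lett. **124**, 140602 (2020).

[14] C. Yin and A. Lucas, *Quantum operator growth bounds for kicked tops and semiclassical spin chains*, arXiv:2010.06592.

[15] E. Davis, G. Bentsen and M. Schleier-Smith, Phys. Rev. Lett. **116**, 053601 (2016); F. Fröwis, P. Sekatski and W. Dür, Phys. Rev. Lett. **116**, 090801 (2016).

[16] L. Charles and L. Polterovich, *Sharp correspondence principle and quantum measurements*, arXiv:1510.02450.

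[17] R. Gilmore, C. M. Bowden and L. M. Narducci, Phys. Rev. A **12**, 1019 (1975).
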